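# Exact non-parabolic multifractality in 2D chiral metals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine generalized-multifractality exponents of two-dimensional metals of the chiral classes beyond the parabolic approximation. In class AIII we sum the whole loop expansion of the Gade–Wegner sigma model for an infinite family of observables, which includes all moments of the local density of states. The resulting spectrum is a closed-form, non-parabolic function of the order of the moment and of the conductivity. The solution extends to an arbitrary Wess–Zumino term. For arbitrary observables in classes AIII, BDI and CII, we resum the terms of highest degree at every loop order. This gives all exponents through four loops, and through five loops in class AIII. Parabolicity fails even in the sector of the AIII metal that is known to be conformally invariant.

## I. Introduction

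Critical wave functions of disordered systems are multifractal [1]. Their correlations are described by an infinite set of exponents, labeled by weights of the symmetric space of the sigma model [2]. Whether these exponents depend quadratically on the weights ("generalized parabolicity") has become a central question. Parabolicity has been argued to follow from conformal invariance and Abelian fusion [3,4], and the assumptions of that argument are under debate [5].

The chiral classes are a natural testing ground, because in two dimensions they have a line of metallic fixed points. Gade and Wegner derived the sigma models and showed that the conductivity $\sigma$ is not renormalized in perturbation theory [6]. Polynomial scaling operators were studied in Refs. [6,7]. Karcher, Gruzberg and Mirlin [8] constructed the general scaling observables, which carry one multi-index for each sublattice, and found their Weyl symmetries. Their result for the exponents in class AIII is

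$$x_{\lambda,\lambda'}=-\frac{z_\lambda+z_{\lambda'}}{\sigma}+Q^2x_\nu+O(\sigma^{-4}),\qquad Q=|\lambda|-|\lambda'|. \tag{1}$$

Here $z_\lambda$ is a Laplacian eigenvalue and $x_\nu=x_{(1),(0)}$ is the dimension of the density of states.

Less is known beyond Eq. (1). Four-loop anomalous dimensions in sigma models go back to Wegner [9]. Guruswami, LeClair and Ludwig [10] recognized the solvability of the $\mathrm{GL}(1|1)$ theory and obtained exact renormalization-group equations. Operators with negative dimensions in a related Dirac model were analyzed in Ref. [11]. Exact spectra are known at the Wess–Zumino–Novikov–Witten (WZNW) points, where they are parabolic [12]. To our knowledge, the multifractal spectrum has not been found along the Gade–Wegner line.

The goal of this paper is to find it. Our main results are the following.

1. Define
$$F(m)=2\sum_{l=1}^{\infty}\Big[l+\frac{m^2}{2l}-\sqrt{l^2+m^2}\Big]=\frac{\zeta(3)}4m^4-\frac{\zeta(5)}8m^6+\dots \tag{2}$$
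In class AIII, to all orders in $1/\sigma$,
$$\boxed{\,x_{\lambda,\lambda'}=-\frac{z_\lambda+z_{\lambda'}}{\sigma}+Q^2x_\nu+F\Big(\frac Q\sigma\Big)-Q^2F\Big(\frac1\sigma\Big)\,} \tag{3}$$
for $\lambda=(q,1^s)$, $\lambda'=(0)$ and for $\lambda=(q)$, $\lambda'=(1^s)$. Here $q$ is any complex number and $s=0,1,2,\dots$. The series converges for $|Q|,1<\sigma$.

2. With a Wess–Zumino term, the same formula holds with $F$ replaced by the function (18).

3. For all $\lambda,\lambda'$ in all three classes, we sum the terms of highest degree at each loop order, Eq. (20). In class AIII we obtain every exponent through five loops, and the six-loop term up to one constant, Eq. (22).

Several ingredients are borrowed. The solvability of $\mathrm{GL}(1|1)$ is from Ref. [10], and reduction to a smaller supergroup was used in Ref. [13]. Saddle points for high moments come from Ref. [14], and the matching of such saddles to loop expansions from Ref. [15]. The frequencies in Eqs. (2) and (18) are familiar from strings in plane waves [16]. We do not claim the four-loop order by itself as new.

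Throughout, we work with the perturbative sigma model and ensemble-averaged moments. Vortices, which drive the metal-insulator transition [17], are not included.

## II. Sigma models and scaling observables

We use $n\to0$ bosonic replicas. The field $U$ is a positive $n\times n$ matrix with complex, real or quaternion entries in class AIII, BDI or CII. We set $\beta=2,1,4$ in these three cases. With the trace normalized by $\operatorname{tr}1=n$, the zero-energy action is

$$S=\frac1{8\pi}\int d^2r\,\Big[\frac1b\operatorname{tr}(U^{-1}\nabla U)^2-g\,(\operatorname{tr}U^{-1}\nabla U)^2\Big]. \tag{4}$$

In the conventions of Ref. [8], $b=1/\sigma$ in classes AIII and CII, $b=2/\sigma$ in class BDI, and $g=\beta\kappa/2$, where $\kappa$ is the Gade coupling. At $n=0$ the coupling $b$ does not flow, while $\kappa$ grows logarithmically [6].

Write $U=R^\dagger e^{\theta}R$, with $\theta=\operatorname{diag}(\theta_1,\dots,\theta_n)$ and $R$ upper triangular with unit diagonal. Then

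$$\operatorname{tr}(U^{-1}dU)^2=\sum_i d\theta_i^2+2\sum_{i<j}e^{\theta_i-\theta_j}\,\big|(dR\,R^{-1})_{ij}\big|^2 . \tag{5}$$

The scaling observables of Ref. [8] are

$$\phi_{\lambda,\lambda'}=\exp\Big(\sum_iq_i\theta_i-\sum_jq'_j\theta_{n+1-j}\Big), \tag{6}$$

with $\lambda=(q_1,q_2,\dots)$, $\lambda'=(q_1',q_2',\dots)$ and $|\lambda|=\sum_iq_i$. In particular, $\phi_{(q),(0)}=U_{11}^q$ represents the $q$-th moment of the local density of states (LDOS) on one sublattice.

We place the observable at the center of a disk of radius $L$, with $U=1$ on the boundary, and define

$$x_{\lambda,\lambda'}=-\frac{d\ln\langle\phi_{\lambda,\lambda'}\rangle}{d\ln L}. \tag{7}$$

This exponent depends on $L$ only through the running of $\kappa$.

## III. Structure of the perturbation series

Let $c_j=\beta(\tfrac12-j)$ and $z_\lambda=\sum_jq_j(q_j+c_j)$. Introduce the power sums

$$p_k=\sum_i\Big[\big(q_i+\tfrac{c_i}2\big)^k-\big(\tfrac{c_i}2\big)^k\Big]+(-1)^k\sum_j\Big[\big(q'_j+\tfrac{c_j}2\big)^k-\big(\tfrac{c_j}2\big)^k\Big]. \tag{8}$$

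Thus $p_1=Q$ and $p_2=z_\lambda+z_{\lambda'}$. We assign weight $k$ to $p_k$. Appendix B shows that

$$x_{\lambda,\lambda'}=-b\,p_2-g\,b^2p_1^2+\sum_{h\ge2}b^hX_h(p_1,p_2,\dots), \tag{9}$$

where each $X_h$ has three properties:

(a) It is a polynomial without constant term, whose coefficients do not depend on $\lambda$, $\lambda'$ or $g$.

(b) It is annihilated by $\sum_{k\ge2}k\,p_{k-1}\,\partial/\partial p_k$.

(c) It contains only terms of even weight.

The operator in (b) lowers the weight by one, so it acts separately on each weight. At weight two its kernel is spanned by $p_1^2$. At weight four it maps $p_1^2p_2$, $p_2^2$, $p_1p_3$, $p_4$ to $2p_1^3$, $4p_1p_2$, $3p_1p_2$, $4p_3$. Its kernel there is spanned by $p_1^4$ and

$$\Omega_4=3p_2^2-4p_1p_3 . \tag{10}$$

A multiple of $p_1^2$ in $X_h$ amounts to a shift of $g$ and depends on the regularization. It drops out when the exponents are expressed through $x_\nu$.

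## IV. Exact exponents in class AIII

### A. Single-defect observables

In class AIII, regard the numbers $q_i+\frac12-i$ and $-(q'_j+\frac12-j)$ as positions of particles. For the trivial observable they fill the half-integers. We call $(\lambda,\lambda')$ a *single-defect* observable if its configuration is obtained from the trivial one by moving one particle from $v$ to $u$. Then

$$p_k=u^k-v^k,\qquad Q=u-v. \tag{11}$$

For $\lambda=(q,1^s)$, $\lambda'=(0)$ we have $u=q-\frac12$ and $v=-s-\frac12$. For $\lambda=(q)$, $\lambda'=(1^s)$ we have $u=q-\frac12$ and $v=s-\frac12$. These are the two families in Eq. (3).

By property (a), each $X_h$ restricts to one polynomial in $u$ and $v$ for all single-defect observables. This polynomial is fixed by its values on the hook Young diagrams $\lambda=(q,1^s)$, $\lambda'=(0)$, with integers $q\ge1$ and $s\ge0$. It therefore suffices to solve the problem for hooks.

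### B. Reduction to GL(1|1)

For a Young diagram $\lambda$ with $d$ boxes, $\phi_{\lambda,(0)}$ is the highest-weight matrix element of $U^{\otimes d}$ in the representation $\lambda$.

Put $U=e^W$. The Feynman rules then involve only matrix products, traces, and the contractions $\langle W_{ij}W_{kl}\rangle\propto\delta_{il}\delta_{jk}$ and $\delta_{ij}\delta_{kl}$. At each order, $\langle U^{\otimes d}\rangle$ is thus a linear combination of permutations of the $d$ factors. Its coefficients depend on $n$ only through closed index loops. It commutes with all permutations, so it acts on the representation $\lambda$ as a number. That number is $\langle\phi_{\lambda,(0)}\rangle$.

The same diagrams describe the model on $\mathrm{GL}(N|N)$, with graded permutations and with $n$ replaced by $\operatorname{str}1=0$. We may therefore use any $N$ for which the representation $\lambda$ occurs in $(\mathbb C^{N|N})^{\otimes d}$. For $N=1$ these representations are precisely the hooks, and $(q,1^s)$ has highest weight $(q|s)$ [19].

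### C. Solution of the reduced model

Parametrize $\mathrm{GL}(1|1)$ with anticommuting $\chi,\bar\chi$:

$$U=\begin{pmatrix}1&0\\ \bar\chi&1\end{pmatrix}\begin{pmatrix}e^{w+y/2}&0\\0&e^{w-y/2}\end{pmatrix}\begin{pmatrix}1&\chi\\0&1\end{pmatrix}.$$

The action (4), with supertraces, and the hook observable become

$$S=\frac\sigma{4\pi}\int d^2r\,\big[\nabla w\cdot\nabla y+e^y\,\nabla\chi\cdot\nabla\bar\chi\big]-\frac{\kappa_0}{8\pi}\int d^2r\,(\nabla y)^2, \tag{12}$$

$$\phi=\exp\big[Qw+\tfrac12(q-s)y\big],\qquad Q=q+s.$$

Here $\kappa_0$ is the bare coupling. The invariant measure is $e^{-y}dw\,dy\,d\chi\,d\bar\chi$, which is flat in $\xi=e^{y/2}\chi$ and $\bar\xi=e^{y/2}\bar\chi$.

To regularize the observable, we average $w$ and $y$ in its exponent over a circle of radius $a$. The smeared observable has the same quantum numbers as $\phi$. Its expansion in local operators starts with $\phi$, and the remaining terms contain gradients. For $L\gg a$ it thus has the same exponent.

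Let $G$ be the Dirichlet Green's function of $-\nabla^2$. The bosonic propagators are

$$\langle yy\rangle=0,\qquad\langle wy\rangle=\frac{4\pi}\sigma G,\qquad\langle ww\rangle=\frac{4\pi\kappa_0}{\sigma^2}G.$$

No vertex contains $w$. Hence every $y$ in a vertex must be contracted with the $w$ in the observable. Summing these contractions replaces $y$ by

$$y(r)=2m\ln\frac{L}{\max(r,a)},\qquad m=\frac Q\sigma. \tag{13}$$

The fermion integral is Gaussian. With $T=\ln(L/a)$, the sum of all diagrams is therefore

$$\langle\phi\rangle=\exp\Big[\Big(\frac{Q(q-s)}\sigma+\frac{\kappa_0Q^2}{\sigma^2}\Big)T\Big]\,D(m),$$

$$D(m)=\frac{\det\big[-\nabla^2+\frac14(\nabla y)^2+\frac12\nabla^2y\big]}{\det[-\nabla^2]}. \tag{14}$$

The determinant is evaluated in Appendix A. With a short-distance cutoff $\epsilon$, and up to power corrections in $a/L$,

$$\frac{d\ln D}{d\ln L}=-m-F(m)+m^2\ln\frac L\epsilon. \tag{15}$$

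Since $Q(q-s-1)=u^2-v^2=p_2$, we arrive at

$$x=-\frac{p_2}\sigma-\frac{\kappa(L)\,Q^2}{\sigma^2}+F\Big(\frac Q\sigma\Big),\qquad\kappa(L)=\kappa_0+\ln\frac L\epsilon. \tag{16}$$

This reproduces the exact flow $d\kappa/d\ln L=1$ of Ref. [10]. By Sec. IV A, Eq. (16) holds order by order for every single-defect observable.

For $\lambda=(1)$, it gives $x_\nu=-\kappa/\sigma^2+F(1/\sigma)$, in which the second term is a shift of $\kappa$. Eliminating $\kappa$ yields Eq. (3). The singularities of $F$ closest to the origin are at $m=\pm i$, which gives the stated domain of convergence. On the real axis $F$ is analytic.

In particular, the eigenfunction exponents $\Delta_q=x_{(q),(0)}-q\,x_\nu$ are

$$\Delta_q=q(1-q)\Big(\frac1\sigma-x_\nu\Big)+F\Big(\frac q\sigma\Big)-q^2F\Big(\frac1\sigma\Big). \tag{17}$$

The symmetry $q\to1-q$ of the parabolic approximation is broken by an amount that depends only on $\sigma$:

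$$\Delta_q-\Delta_{1-q}=F\Big(\frac q\sigma\Big)-F\Big(\frac{1-q}\sigma\Big)-(2q-1)F\Big(\frac1\sigma\Big)=\frac{\zeta(3)}{2\sigma^4}\,q(q-1)(2q-1)+\dots$$

### D. Wess–Zumino term

A Wess–Zumino term of level $K$ has single-trace vertices and does not involve $\det U$. Property (a) and the reduction of Sec. IV B therefore remain valid. The term adds

$$\frac{iK}{4\pi}\int d^2r\,e^y\,\varepsilon_{\mu\nu}\,\partial_\mu\chi\,\partial_\nu\bar\chi$$

to Eq. (12). At $K=\pm\sigma$ this gives the $\mathrm{GL}(1|1)$ WZNW action [20].

The vertices still do not contain $w$, so only the determinant changes. Put $\eta=K/\sigma$. Appendix A shows that Eqs. (3) and (16) hold with $d\kappa/d\ln L=1-\eta^2$ and with $F$ replaced by

$$F_\eta(m)=\sum_{l=1}^\infty\Big[2l+\frac{(1-\eta^2)m^2}l-\sqrt{l^2+2\eta ml+m^2}-\sqrt{l^2-2\eta ml+m^2}\Big]. \tag{18}$$

Its expansion starts with $\frac14\zeta(3)(1-\eta^2)(1-5\eta^2)m^4$. At $\eta=\pm1$ all its Taylor coefficients vanish and $\kappa$ stops running. We then recover the parabolic spectra of Dirac fermions in random vector potentials [12].

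## V. Generic observables in the three chiral classes

### A. Leading terms at every loop order

Let $b\to0$ at fixed $bq_i$, at first with integer $n$. Write the observable as $\exp\sum_{i=1}^nq_i\theta_i$ and smear it as before. We set $g=0$, since the dependence on $g$ is already known from Eq. (9).

The action and the source are both of order $1/b$. Thus $\ln\langle\phi\rangle$ is the sum of a classical term of order $1/b$, a Gaussian term of order one, and corrections of order $b$ [15].

By Eq. (5), the saddle point is

$$R=1,\qquad\theta_i=2bq_i\ln\frac L{\max(r,a)}.$$

It contributes $bT\sum_iq_i^2$. The Gaussian fluctuations of $\theta$ do not depend on the $q_i$. Each of the $\beta$ real components of $R_{ij}$ has the quadratic action of $\chi$ in Eq. (12), with $y=\theta_i-\theta_j$. The invariant measure is again flat in the rescaled fields. Each component therefore contributes $D(m_{ij})^{-1/2}$, where $m_{ij}=b(q_i-q_j)$. Equation (15) gives

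$$x=-b\sum_iq_i^2-\frac\beta2\sum_{i<j}\Big[m_{ij}+F(m_{ij})-m_{ij}^2\ln\frac L\epsilon\Big]+O(b). \tag{19}$$

At $n\to0$, the linear terms complete $-b\sum_iq_i^2$ to $-bp_2$, and the logarithm gives the running of $g$.

Let $\mu_1,\dots,\mu_M$ list the nonzero numbers among the $q_i$ and $-q_j'$. The other $n-M\to-M$ entries vanish, so

$$x_{\lambda,\lambda'}=-bp_2-gb^2Q^2+\frac{\beta M}2\sum_{i}F(b\mu_i)-\frac\beta2\sum_{i<j}F\big(b\mu_i-b\mu_j\big)+O(b), \tag{20}$$

at fixed $b\mu_i$.

In this limit a term of weight $d$ in $X_h$ scales as $b^{h-d}$. Equation (19) therefore implies a fourth property:

(d) $X_h$ has weight at most $h$. Write $F(m)=\sum_hf_hm^h$. For $h\ge3$, the part of $X_h$ of weight $h$ is

$$-\frac\beta4f_h\sum_{k=1}^{h-1}(-1)^k\binom hk\,p_k\,p_{h-k}.$$

The terms with $k=0$ and $k=h$ are proportional to $n$ and have dropped out.

As a check, we apply the same determinant to the Wigner–Dyson classes, where the one-loop exponent is $bq(1-q)$. Put $m=bq$.

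- The orthogonal class has $2(n-1)\to-2$ real modes of mass $m$. They give $F(m)\simeq\frac14\zeta(3)b^4q^4$.
- The unitary class has one mode of mass $2m$ and $4(n-1)\to-4$ modes of mass $m$. They give $2F(m)-\frac12F(2m)\simeq-\frac32\zeta(3)b^4q^4$.

In $2+\varepsilon$ dimensions, $b\simeq\varepsilon$ and $b\simeq(\varepsilon/2)^{1/2}$, respectively. The coefficients of $q^4$ are then $\frac14\zeta(3)\varepsilon^4$ and $-\frac38\zeta(3)\varepsilon^2$. Both agree with Wegner's four-loop results [1,9].

### B. Explicit exponents

By properties (b)–(d), $X_2$ and $X_3$ are multiples of $p_1^2$. Up to such a multiple, $X_4=-\frac\beta8\zeta(3)\Omega_4$. For $\lambda=(1)$, $\lambda'=(0)$ one has $\Omega_4=-1$ in every class. Hence, for all $\lambda,\lambda'$ and all three classes,

$$x_{\lambda,\lambda'}=-bp_2+Q^2\big(x_\nu+bz_{(1)}\big)-\frac{\beta\zeta(3)}8\,b^4\big(\Omega_4+Q^2\big)+O(b^5). \tag{21}$$

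In class AIII we can go further. Interchange the bosonic and fermionic indices of $\mathrm{GL}(N|N)$, with $N$ large. This reverses the sign of the supertrace, so $\sigma\to-\sigma$ at fixed $\kappa$. It also transposes Young diagrams, which sends $p_k\to(-1)^{k+1}p_k$.

A monomial of even weight then changes sign exactly when it has an odd number of factors. For odd $h$, only such monomials can appear in $X_h$. But $X_5$ is a combination of $p_1^2$, $p_1^4$ and $\Omega_4$, whose monomials all have an even number of factors. Thus $X_5=0$.

The weight-six part of $X_6$ follows from (d). Its weight-four part must vanish on single-defect observables, by Eq. (16). On these observables $\Omega_4=-Q^4$, so that part is proportional to $\Omega_4+Q^4$. Define $\Omega_6=15p_2p_4-6p_1p_5-10p_3^2$. Then, for all $\lambda,\lambda'$ in class AIII,

$$\begin{aligned}x_{\lambda,\lambda'}={}&-\frac{p_2}\sigma+Q^2x_\nu-\frac{\zeta(3)}{4\sigma^4}\big(\Omega_4+Q^2\big)\\&+\frac1{\sigma^6}\Big[\frac{\zeta(5)}8\big(\Omega_6+Q^2\big)+A\big(\Omega_4+Q^4\big)\Big]+O(\sigma^{-7}).\end{aligned} \tag{22}$$

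The number $A$ is the same for all observables. We have not determined it.

## VI. Implications

### A. Parabolicity and conformal invariance

For balanced observables, $\lambda'=\lambda$, all odd $p_k$ vanish and $p_2=2z_\lambda$. Equation (22) becomes

$$x_{\lambda,\lambda}=-\frac{2z_\lambda}\sigma-\frac{3\zeta(3)\,z_\lambda^2}{\sigma^4}+O(\sigma^{-6}). \tag{23}$$

These exponents do not involve the running coupling $\kappa$. The observables belong to the sector whose supersymmetric version, the $\mathrm{PSL}(N|N)$ sigma model, is conformally invariant to all orders [21]. They also obey the pointwise fusion rule $\phi_{\lambda,\lambda}\phi_{\mu,\mu}=\phi_{\lambda+\mu,\lambda+\mu}$. Nevertheless, Eq. (23) is not parabolic.

Conformal invariance and pointwise fusion therefore do not imply parabolicity. The arguments of Refs. [3,4] use a stronger hypothesis, namely that the operator product expansion contains a single primary field. Non-parabolic data alone thus do not establish a violation of conformal invariance, as was inferred in Ref. [8]. Reference [5] questions such inferences on different grounds, in support of a parabolic law at the quantum Hall transition. Our result does not decide whether the chiral metal-insulator transition is conformal.

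### B. Published numerical data

For the metal at disorder $W=3$, with fitted $b=0.24$, Ref. [8] reports the following values of $(x_{\lambda,(0)}-4x_\nu)/b$:

- $-1.601\pm0.015$ for $\lambda=(2)$;
- $2.307\pm0.014$ for $\lambda=(1^2)$.

Departures from parabolicity were attributed there to higher loops. Both diagrams are hooks, so Eq. (3) applies and gives

$$\mp2+\frac{F(2b)-4F(b)}b\approx\mp2+0.044.$$

The sign of the shift agrees with the data. However, at this $b$ the whole loop series supplies only about one eighth of its size. The rest must have another origin, such as vortices, finite-size corrections or incomplete averaging.

## VII. Summary and outlook

We have studied generalized multifractality of 2D chiral metals beyond the one-loop order.

- In class AIII, the exponents of all LDOS moments and all other single-defect observables are given to all orders by Eq. (3). Equation (18) extends this to any Wess–Zumino level.
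- For generic observables in all three classes, the terms of highest degree sum to Eq. (20). The spectrum is explicit through four loops, and through five loops in class AIII.
- Parabolicity is violated in the conformally invariant sector of the AIII metal.

Several questions remain open. The constant $A$ and the all-order balanced exponents require at least $\mathrm{GL}(2|2)$, where the argument of Sec. IV C no longer applies. We have no all-order formula in classes BDI and CII. Finally, a description of the metal-insulator transition requires vortices, for which Eq. (3) provides the perturbative baseline.

## Appendix A: The determinant

### 1. Without the Wess–Zumino term

Let $\mathcal V=\frac14(\nabla y)^2+\frac12\nabla^2y$, with $y$ from Eq. (13), and let $\tau=\ln(r/a)$. Then

$$r^2\mathcal V=m^2\,\Theta(\tau)-m\,\delta(\tau),$$

where $\Theta$ is the step function. Only the first-order term $\operatorname{Tr}\mathcal VG$ of $\ln D$ is ultraviolet divergent. We separate it and decompose the rest in angular momenta:

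$$\ln D=\operatorname{Tr}\mathcal VG+\sum_{l\in\mathbb Z}(\ln D_l-t_l). \tag{A1}$$

Here $D_l$ is the determinant ratio for $-\partial_\tau^2+l^2+r^2\mathcal V$ on $\tau<T$, and $t_l$ is its term of first order in $\mathcal V$.

By the Gelfand–Yaglom formula [22], $D_l$ is the value at $\tau=T$ of the regular zero-energy solution, divided by that of the free solution. For $\tau<0$ the solution is $e^{|l|\tau}$. The delta function changes its slope at $\tau=0$ to $|l|-m$. Hence

$$D_l=e^{-|l|T}\Big[\cosh\omega_lT+\frac{|l|-m}{\omega_l}\sinh\omega_lT\Big],\qquad\omega_l^2=l^2+m^2. \tag{A2}$$

In particular, $D_0=e^{-mT}$.

The diagonal of the free Green's function is $(1-e^{-2|l|(T-\tau)})/2|l|$ for $l\ne0$, and $T-\tau$ for $l=0$. This gives

$$t_0=\frac{m^2T^2}2-mT,\qquad t_l=\frac{m^2T}{2|l|}-\Big(\frac m{2|l|}+\frac{m^2}{4l^2}\Big)\big(1-e^{-2|l|T}\big).$$

For $l\neq0$, up to terms exponentially small in $|l|T$,

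$$\ln D_l-t_l=\Big(\omega_l-|l|-\frac{m^2}{2|l|}\Big)T+\Big[\ln\frac{\omega_l+|l|-m}{2\omega_l}+\frac m{2|l|}+\frac{m^2}{4l^2}\Big].$$

The square bracket is independent of $T$ and is $O(l^{-2})$, so its sum converges. Therefore

$$\sum_{l\in\mathbb Z}(\ln D_l-t_l)=-F(m)\,T-\frac{m^2T^2}2+\text{const}. \tag{A3}$$

We regularize the trace by point splitting at distance $\epsilon$, so that $G(\mathbf r,\mathbf r)=\frac1{2\pi}\ln\frac{L^2-r^2}{L\epsilon}$. Up to power corrections in $a/L$,

$$\operatorname{Tr}\mathcal VG=(m^2T-m)\ln\frac L\epsilon+\text{const}. \tag{A4}$$

Adding Eqs. (A3) and (A4) and differentiating with respect to $\ln L$ gives Eq. (15).

Another regularization changes the result only by local terms. A term $\int(\nabla y)^2$ shifts $\kappa_0$, and a term $\int\nabla^2y$ changes the normalization of $\phi$. The determinant depends only on gradients of $y=\operatorname{str}\ln U$, so it respects the full symmetry of the model.

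### 2. With the Wess–Zumino term

For $\tau>0$, the radial equation becomes

$$\chi''-2m\chi'-(l^2+2\eta ml)\chi=0,$$

for a suitable orientation. Equation (A2) then holds with $\omega_l^2=l^2+2\eta ml+m^2$, and $D_0$ is unchanged.

Pair $l$ with $-l$. The term of first order in $m$ is then independent of $\eta$, and

$$\omega_l+\omega_{-l}-2l=\frac{(1-\eta^2)m^2}l+O(l^{-3})\qquad(l>0).$$

All terms of order $m^3$ and higher are ultraviolet finite. The term of order $m^2$ diverges logarithmically and is cut off at $l\sim r/\epsilon$. It contributes $(1-\eta^2)m^2\ln(L/\epsilon)$ to $d\ln D/d\ln L$, up to a constant times $m^2$ that shifts $\kappa_0$. The convergent remainder of the sum is $-F_\eta(m)$, as given by Eq. (18).

## Appendix B: The replica limit

Here we derive Eq. (9) and properties (a)–(c), using any regularization that preserves the symmetry, such as dimensional regularization.

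**Dependence on $g$.** Write $U=e^{\theta_0}\hat U$ with $\det\hat U=1$. The action separates, and $\theta_0$ is a free field [6]. The coupling $g$ enters only the action of $\theta_0$. Its contribution to $x$ is $-gb^2Q^2/(1-ngb)$, which tends to the second term of Eq. (9). From now on we set $g=0$.

**Symmetry.** Give $U$ a constant boundary value $U_0$. At order $b^h$, the map from $f(U_0)$ to $\langle f(U(0))\rangle$ is an invariant differential operator of order at most $2h$. By the Harish-Chandra theorem [18], its eigenvalue on $\exp\sum_iq_i\theta_i$ is a symmetric polynomial in

$$q_i+\rho_i,\qquad\rho_i=\frac\beta4(n+1-2i).$$

The same is true of each order of $\ln\langle\phi\rangle$ and of $x$. Each order is therefore a polynomial in

$$P_k=\sum_{i=1}^n\big[(q_i+\rho_i)^k-\rho_i^k\big].$$

There is no constant term, because $\langle1\rangle=1$. The first-order term of $x$ is $-bP_2$, the eigenvalue of the Laplacian of the metric (5) times $-b$.

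**Property (a).** We need the coefficients of these polynomials to be polynomial in $n$. Take only $q_1,\dots,q_M$ nonzero, with $M\ge2h$ fixed. Then $\phi$ depends on a fixed $M\times M$ block of $U$, and $n$ enters only through closed index loops. The eigenvalue is thus polynomial in $n$.

Now $P_k$ equals $\sum_{i\le M}q_i^k$ plus terms of lower degree whose coefficients are polynomial in $n$. The sums $\sum_{i\le M}q_i^k$ with $k\le M$ are algebraically independent. Descending induction on the degree then proves that each coefficient is polynomial in $n$.

Finally, as $n\to0$, we have $\rho_i\to c_i/2$ and $\rho_{n+1-j}\to-c_j/2$. For the observable (6), this gives $P_k\to p_k$.

**Property (b).** A common shift of all $n$ numbers $q_i$ multiplies $\phi$ by a power of $\det U$. This affects only the free field $\theta_0$, whose contribution to $x$ is exactly of first order in $b$. All higher orders are therefore invariant.

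Under an infinitesimal shift,

$$\delta P_k\propto k\Big(P_{k-1}+\sum_i\rho_i^{k-1}\Big),\qquad P_0=0.$$

The last sum is a polynomial in $n$ that vanishes at $n=0$. Invariance is thus a polynomial identity in $n$, and at $n=0$ it reduces to (b).

**Property (c).** The action (4) is invariant under $U\to U^{-1}$. This exchanges $\lambda$ and $\lambda'$ and sends $p_k\to(-1)^kp_k$, so terms of odd weight are excluded.
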